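\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exact fluctuation--dissipation balance on general grids]
{Exact fluctuation--dissipation balance on general simplicial grids for the
fluctuating Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the discretization of the incompressible Navier--Stokes
equations with thermal noise, i.e., with a random stress that is white in space
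and time. A central problem for these equations is to preserve the Gibbs
distribution on the discrete level in the presence of the nonlinear term.
It is solved here by inserting one auxiliary Gaussian field, with opposite
signs, into the advecting and the advected velocity of the linearly implicit
Euler method. The resulting finite element scheme preserves the Gibbs
distribution exactly and satisfies detailed balance on every grid, with no-slip
walls, and for every time step. It needs neither a nonlinear solver nor a
rejection step.

Away from equilibrium, a pressure-robust error estimate of order
$h^k+\tau+(\theta\ell_h/\nu)^{1/2}$ around smooth flows is proved without a CFL
condition. Here, $\theta$ is the scaled temperature, and $\ell_h$ behaves like
$|\log h|$ in two and like $h^{-1}$ in three dimensions. The Gaussian
fluctuations around the flow, which are of size $\theta^{1/2}$, are reproduced
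up to an error of order $h^k+\tau+\theta\ell_h$. In contrast, the standard
Galerkin method is shown to create a macroscopic flow out of thermal
equilibrium on certain quasi-uniform grids, already for $\theta$ of order $h^d$.
\end{abstract}

\subjclass[2020]{65M60, 65C30, 60H35, 76M10, 76M35}
\keywords{Fluctuating hydrodynamics, finite element methods, divergence-free,
Gibbs distribution, relative entropy, a priori bounds}

\maketitle

\section{Introduction}

An isothermal incompressible fluid with thermal fluctuations is described,
following Landau and Lifshitz \cite{LL59}, by a velocity $u$ and a pressure $p$
with
\begin{equation}\label{eq:llns}
\begin{aligned}
du+\big((u\cdot\nabla)u-\nu\Delta u+\nabla p\big)\,dt
   &=f\,dt-\sqrt{2\nu\theta}\,\dv dW &&\text{in }(0,T]\times\Omega,\\
\dv u&=0 &&\text{in }(0,T]\times\Omega,\\
u&=0 &&\text{on }(0,T]\times\partial\Omega .
\end{aligned}
\end{equation}
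The domain $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded Lipschitz
polytope, $\nu>0$ is the viscosity, $f\in C([0,T];L^2(\Omega)^d)$ is a body
force, and $\theta>0$ is the dimensionless ratio of thermal energy and mass
density. The process $W$ is a cylindrical Wiener process on
$L^2(\Omega)^{d\times d}$. With
\[
Z:=\{v\in H_0^1(\Omega)^d:\dv v=0\},\qquad c(w,u,v):=((w\cdot\nabla)u,v),
\]
and the $L^2$ inner product $(\cdot,\cdot)$, the formal weak form of
\eqref{eq:llns} is
\begin{equation}\label{eq:weak}
d(u,v)+\big(c(u,u,v)+\nu(\nabla u,\nabla v)\big)\,dt
=(f,v)\,dt+\sqrt{2\nu\theta}\,(dW,\nabla v)\qquad\forall\, v\in Z .
\end{equation}
Symmetrizing the random stress does not change the law of the last term. The
noise is too rough for the product $(u\cdot\nabla)u$ to be defined. Hence
\eqref{eq:llns} is always understood with a cut-off at small scales, which in a
simulation is provided by the grid.

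The defining property of the model is the fluctuation--dissipation balance. For
$f=0$, the Gibbs distribution, with density proportional to
$\exp(-\|u\|^2/(2\theta))$, is invariant, and the stationary process is
reversible up to the sign of the velocity. Preserving this balance is regarded
as the main task in the design of numerical methods for \eqref{eq:llns}
\cite{Bal12,DGVD13,Gou26}. For the viscous term it suffices to match the
covariance of the noise with the stiffness matrix. The convective term is
harder, because it has to conserve both the kinetic energy and the volume in
phase space.

On the time-continuous level, both properties hold for Fourier truncations on
the torus \cite{Lee52,BGME22} and for staggered schemes on uniform grids
\cite{Bal12,DGVD13}. After discretization in time, the balance is known to be
exact for linear equations, with the implicit midpoint rule \cite{Bal12,DGVD13}
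or with a modified Euler method \cite{Bre22}. With the nonlinear term, the
integrators of \cite{DGVD13} satisfy it only approximately. Exactness can be
enforced by a Metropolis step \cite{BV10}, whose rejections disturb the
dynamics, and Fourier truncations can be split into measure-preserving triad
interactions \cite{AMM23}. Finite element methods that satisfy the balance on
general grids were developed for the Stokes equations in \cite{PHSA14} and for
the linearized compressible equations in \cite{Gou26}. The latter paper names
the balance on general meshes with realistic boundary conditions as a key
difficulty for the nonlinear equations.

Even less is known about convergence. The error analysis for stochastic
Navier--Stokes equations, e.g., in \cite{BD21,BBC26}, requires a noise that is
regular in space. For the Fourier truncation of \eqref{eq:llns} at wave number
$1/h$ on the three-dimensional torus, a large deviation principle and the
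concentration on Leray solutions are proved in \cite{GHW23} under the condition
$\theta h^{-5}\to0$. This condition forces the total thermal energy, which is of
order $\theta h^{-3}$, to vanish. The results in \cite{JP24,KRYZ25} allow for
much stronger noise, but they concern fluids at equilibrium without walls and use
a cut-off in Fourier space.

The goal of this paper is to settle both questions for the incompressible
equations: to construct a fully discrete scheme with exact balance on general
grids, and to prove error estimates for it. Let $Z_h\subset Z$ be a finite
element space of degree $k$, and let $\zeta^n$ be independent samples of the
Gibbs distribution on $Z_h$. The scheme seeks $u_h^{n+1}\in Z_h$ such that
\begin{multline}\label{eq:scheme}
(u_h^{n+1}-u_h^n,v)+\tau\,c(u_h^n-\zeta^n,u_h^{n+1}+\zeta^n,v)
+\tau\nu\big(\nabla(u_h^{n+1}+\zeta^n),\nabla v\big)\\
=\tau(f(t_{n+1}),v)+\sqrt{2\nu\theta}\,\big(W(t_{n+1})-W(t_n),\nabla v\big)
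\qquad\forall\, v\in Z_h,
\end{multline}
where $t_n=n\tau$. Without $\zeta^n$, this is the usual linearly implicit Euler
method. With $\ell_h$ of order $|\log h|$ for $d=2$ and of order $h^{-1}$ for
$d=3$, see \eqref{eq:ell}, the following results are shown.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item The scheme preserves the Gibbs distribution, satisfies detailed balance,
and is ergodic, for every grid and all $\tau,\nu,\theta>0$
(Theorem~\ref{thm:balance}).
\item Around a smooth solution of the deterministic equations, $u_h^n$ equals
this solution plus a Gibbs-distributed field, up to an $L^2$ error of order
$h^k+\tau+(\theta\ell_h/\nu)^{1/2}$ (Theorem~\ref{thm:error}). In three
dimensions, convergence thus needs only $\theta h^{-1}\to0$, and the thermal
energy may diverge.
\item Smooth observables agree with those of the linearized fluctuating
equations up to an error of order $h^k+\tau+\theta\ell_h$
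(Theorem~\ref{thm:fluct}).
\item On certain quasi-uniform grids, the standard Galerkin method violates the
balance even without time discretization, and it does not converge to the
correct flow for $\theta$ of order $h^d$ (Theorem~\ref{thm:galerkin}).
\end{enumerate}
To the best of our knowledge, (i) provides the first rejection-free scheme with
exact balance for the nonlinear equations on general grids, and (ii) and (iii)
are the first error estimates for a full discretization of \eqref{eq:llns}.

Several known ideas enter the proofs. The variables $u_h^n\pm\zeta^n$ are
analogous to the Els\"asser variables of magnetohydrodynamics \cite{Els50}. They
reduce (i) to the exactness of the midpoint rule for linear problems. Without
convection and force, \eqref{eq:scheme} has the same transition law as the
modified Euler method of \cite{Bre22}. The main difficulty in the error analysis
is that energy arguments fail, since the discrete solution is not bounded in
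$L^2$. They are replaced by the relative entropy method \cite{Yau91}, which
yields bounds with the same dependence on the dimension for particle systems
\cite{JM18}, and by a discrete forward--backward martingale decomposition in the
spirit of \cite{LZ88,GJ13}.

\medskip
Section~\ref{sec:preliminaries} collects the required facts on the finite element
space and on relative entropy. The balance and the consistency of the scheme are
the subject of Section~\ref{sec:scheme}. Section~\ref{sec:error} contains the
error estimate, and Section~\ref{sec:fluct} treats the fluctuations. The standard
Galerkin method is examined in Section~\ref{sec:galerkin}, and
Section~\ref{sec:conclusions} closes with a summary and open questions.

\section{Preliminaries}\label{sec:preliminaries}

This section fixes the notation and provides the tools for the analysis.

\subsection{Notation}
Let $\mathcal T$ be a shape-regular simplicial triangulation of $\Omega$ with
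cell diameters $h_K$, maximal diameter $h\le1$, and minimal diameter $h_{\min}$.
Quasi-uniformity is not assumed. Set
\begin{equation}\label{eq:ell}
\ell_h:=1+|\log h_{\min}|\quad\text{for }d=2,\qquad
\ell_h:=h_{\min}^{-1}\quad\text{for }d=3 .
\end{equation}
The $L^2(\Omega)$ norm is denoted by $\|\cdot\|$, and
$(\nabla v)_{ij}=\partial_jv_i$, so that $c(w,u,v)=(w,(\nabla u)^\top v)$.
Unless stated otherwise, the constant hidden in $\lesssim$ depends only on
$\Omega$, $k$, and the shape regularity.

\subsection{Divergence-free finite element space}
Let $\mathcal T^{\mathrm A}$ be the barycentric (Alfeld) refinement of
$\mathcal T$, in which each cell is split into $d+1$ simplices. For $k\ge d$,
consider the divergence-free Scott--Vogelius velocities
\[
Z_h:=\{v\in Z: v|_K\in P_k(K)^d\text{ for all }K\in\mathcal T^{\mathrm A}\}.
\]
In computations, the constraint is imposed with discontinuous pressures of
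degree $k-1$. The space $Z_h$ is equipped with the $L^2$ inner product, and $P_h$
is the $L^2$ projection onto it. Define linear operators $A$ and $B(w)$,
$w\in Z_h$, on $Z_h$ by
\[
(Au,v):=(\nabla u,\nabla v),\qquad (B(w)u,v):=c(w,u,v).
\]
Then $A$ is symmetric positive definite and $B(w)$ is skew-symmetric. Let
$(\varphi_j)_j$ be an orthonormal basis of $Z_h$ with
$A\varphi_j=\lambda_j\varphi_j$. The discrete dual norm
$\|g\|_{-1}:=\|A^{-1/2}g\|$ satisfies $\|g\|_{-1}\lesssim\|g\|$.

\begin{lemma}\label{lem:interp}
There is a linear operator $\Pi_h:Z\to Z_h$ such that
\[
\|v-\Pi_hv\|_{H^1}\lesssim h^k\|v\|_{H^{k+1}},\qquad
\|\Pi_hv\|_{W^{1,\infty}}\lesssim\|v\|_{H^{k+1}}
\qquad\forall\, v\in Z\cap H^{k+1}(\Omega)^d .
\]
\end{lemma}

\begin{proof}
Take the Scott--Zhang interpolant \cite{SZ90} of degree $k$ on $\mathcal T$ with
zero boundary values. Add normal facet bubbles, which have degree $d\le k$, such
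that the result $I_hv$ has the same flux as $v$ through every facet. The trace
inequality gives
\begin{equation}\label{eq:local}
\|v-I_hv\|_{L^2(K)}+h_K\|\nabla(v-I_hv)\|_{L^2(K)}
\lesssim h_K^r|v|_{H^r(\omega_K)},\qquad 1\le r\le k+1,
\end{equation}
with the usual patch $\omega_K$ of $K\in\mathcal T$. On $K$, the function
$\dv I_hv=\dv(I_hv-v)$ is a polynomial of degree $k-1$ with mean zero. By
\cite[Theorem~3.1]{GN18}, each such polynomial $q$ is the divergence of some
$v_K\in H_0^1(K)^d$ that is piecewise of degree $k$ on the split of $K$ and
satisfies $\|\nabla v_K\|_{L^2(K)}\lesssim\|q\|_{L^2(K)}$. Choose $v_K$ with
minimal $H^1$ seminorm. Then $\Pi_hv:=I_hv-\sum_Kv_K$ belongs to $Z_h$ and also
satisfies \eqref{eq:local}. The case $r=k+1$ yields the first bound. The case
$r=1$ and an inverse inequality yield
$\|\nabla\Pi_hv\|_{L^\infty}\lesssim\|\nabla v\|_{L^\infty}$. Since
$H^{k+1}\subset W^{1,\infty}$, the second bound follows.
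\end{proof}

\begin{lemma}\label{lem:green}
For all $x\in\Omega$, one has
$\sum_j\lambda_j^{-1}|\varphi_j(x)|^2\lesssim\ell_h$.
\end{lemma}

\begin{proof}
The contribution of the $i$-th component to the sum equals
$\sup_{v\in Z_h}v_i(x)^2/\|\nabla v\|^2$. Now use
$\|v\|_{L^\infty}\lesssim h_{\min}^{-d/r}\|v\|_{L^r}$. For $d=3$, take $r=6$ and
apply Sobolev's inequality. For $d=2$, take $r=2+|\log h_{\min}|$ and apply
$\|v\|_{L^r}\lesssim\sqrt r\,\|\nabla v\|$.
\end{proof}

\subsection{Gaussian measures and relative entropy}
For $\sigma>0$, let $\gamma_\sigma$ be the centered Gaussian measure on $Z_h$
with covariance $\sigma I$. The discrete Gibbs distribution is $\gamma_\theta$.
We write $X\sim\gamma$ if $X$ has the law $\gamma$. For a random variable $X$
with law $\rho$, the relative entropy is
$H(X|\gamma)=H(\rho|\gamma):=\int\log(d\rho/d\gamma)\,d\rho\in[0,\infty]$. The
following facts will be used. We refer to \cite{DE97} for (H1)--(H3) and to
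\cite{Tal96} for (H4).
\begin{enumerate}[label=(H\arabic*),leftmargin=12mm]
\item If a measurable map $\Psi$ pushes $\gamma$ forward to $\gamma'$, then
$H(\Psi(X)|\gamma')\le H(X|\gamma)$.
\item $H((X,Y)|\gamma\otimes\gamma')
=H(Y|\gamma')+\E\,H(\operatorname{law}(X|Y)\,|\,\gamma)$.
\item $\E\,\psi(X)\le H(X|\gamma)+\log\int e^\psi\,d\gamma$ whenever $\psi(X)$ is
integrable.
\item Every $Z_h$-valued $X$ can be coupled with some $X_0\sim\gamma_\sigma$ such
that $\E\|X-X_0\|^2\le2\sigma H(X|\gamma_\sigma)$. In particular, finite entropy
implies finite second moments and $\|\E X\|^2\le2\sigma H(X|\gamma_\sigma)$.
\end{enumerate}
Moreover, if the entropy of $(X,Y)$ is finite and $s=s(Y)\in Z_h$ is square
integrable, then
\begin{equation}\label{eq:shift}
H((X+s,Y)|\gamma_\sigma\otimes\gamma')
=H((X,Y)|\gamma_\sigma\otimes\gamma')
+\frac1{2\sigma}\,\E\big[2(X,s)+\|s\|^2\big].
\end{equation}
Indeed, for fixed $Y$ the shift preserves the Lebesgue measure, so that only the
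Gaussian weight changes.

\section{Discretization of the fluctuating Navier--Stokes equations}
\label{sec:scheme}

This section discusses the scheme \eqref{eq:scheme} and its structural
properties.

\subsection{Discretization scheme}
The fields $\zeta^n\sim\gamma_\theta$, the process $W$, and the initial value
$u_h^0$ are mutually independent. The relation
$(A^{1/2}\beta(t),v)=(W(t),\nabla v)$ defines a standard Brownian motion $\beta$
in $Z_h$. With
\[
\xi^n:=\tau^{-1/2}\big(\beta(t_{n+1})-\beta(t_n)\big)\sim\gamma_1,
\qquad \eps:=\sqrt{2\nu\theta\tau},
\]
the scheme \eqref{eq:scheme} takes the form
\begin{equation}\label{eq:op}
u_h^{n+1}-u_h^n+\tau\big(\nu A+B(u_h^n-\zeta^n)\big)(u_h^{n+1}+\zeta^n)
=\tau P_hf(t_{n+1})+\eps A^{1/2}\xi^n .
\end{equation}
It is uniquely solvable, since $I+\tau(\nu A+S)$ has an inverse of norm at most
one for every skew-symmetric $S$.

\begin{remark}[Implementation]
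No square root of a global matrix is needed. The right-hand side of
\eqref{eq:scheme} involves only the projection of the increment of $W$ onto
discontinuous polynomials of degree $k-1$, which is sampled cell by cell.
Likewise, $\zeta^n=\sqrt\theta P_h\chi^n$, where $\chi^n$ is a standard Gaussian
vector in the space of discontinuous polynomial fields of degree $k$. Thus, one
step consists of one Oseen problem and one projection with a fixed matrix.
\end{remark}

\subsection{Fluctuation--dissipation balance}
The next lemma is a pathwise form of the exactness of the midpoint rule for
linear equations, compare \cite[Appendix~A]{Bal12}.

\begin{lemma}\label{lem:orth}
Let $S$ be a skew-symmetric operator on $Z_h$. For $a,\xi\in Z_h$, define $m$,
$a'$, and $\xi'$ by
\begin{equation}\label{eq:mid}
m-a+\tau(\nu A+S)m=\eps A^{1/2}\xi,\qquad a':=2m-a,\qquad
\xi':=\frac\eps\theta A^{1/2}m-\xi .
\end{equation}
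Then the linear map $(a,\xi)\mapsto(a',\xi')$ preserves
$\gamma_{2\theta}\otimes\gamma_1$, and
\begin{equation}\label{eq:reverse}
m-a'+\tau(\nu A-S)m=\eps A^{1/2}\xi' .
\end{equation}
\end{lemma}

\begin{proof}
Let $e:=\tau\nu\|\nabla m\|^2-\eps(\xi,A^{1/2}m)$. Testing \eqref{eq:mid} with
$m$ gives $\|a'\|^2-\|a\|^2=4(m-a,m)=-4e$. From $\eps^2=2\nu\theta\tau$ one
obtains $\|\xi'\|^2-\|\xi\|^2=2e/\theta$. Hence, the map is orthogonal with
respect to the quadratic form $\|a\|^2/(2\theta)+\|\xi\|^2$, for which
$\gamma_{2\theta}\otimes\gamma_1$ is the standard Gaussian measure. Finally,
\eqref{eq:reverse} follows from $m-a'=a-m$ and
$\eps A^{1/2}(\xi+\xi')=2\tau\nu Am$.
\end{proof}

\begin{theorem}\label{thm:balance}
Let $f$ be zero or a gradient field, and let $\tau,\nu,\theta>0$ be arbitrary.
\begin{enumerate}[label=(\alph*),leftmargin=9mm]
\item If $u_h^0\sim\gamma_\theta$, then $u_h^n\sim\gamma_\theta$ for all $n$.
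\item In this case, $(u_h^n,u_h^{n+1})$ and $(-u_h^{n+1},-u_h^n)$ have the same
law.
\item For every initial law, the law of $u_h^n$ converges to $\gamma_\theta$ in
total variation as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
It holds $P_hf=0$. Write $u,u',\zeta,\xi$ for
$u_h^n,u_h^{n+1},\zeta^n,\xi^n$ and set
\begin{equation}\label{eq:abm}
a:=u+\zeta,\qquad b:=u-\zeta,\qquad m:=u'+\zeta .
\end{equation}
Then \eqref{eq:op} is the first equation in \eqref{eq:mid} with $S=B(b)$, and
$u'=m-(a-b)/2=(a'+b)/2$.

(a) If $u\sim\gamma_\theta$, then $a$ and $b$ are jointly Gaussian and
uncorrelated, so that
$(a,b,\xi)\sim\gamma_{2\theta}\otimes\gamma_{2\theta}\otimes\gamma_1$. The
operator $S$ depends only on $b$. Lemma~\ref{lem:orth}, applied conditionally on
$b$, shows that $(a',b,\xi')$ has the same law. With $\zeta':=(a'-b)/2$, it
follows that
\begin{equation}\label{eq:out}
(u',\zeta',\xi')\sim\gamma_\theta\otimes\gamma_\theta\otimes\gamma_1 .
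\end{equation}

(b) One has $u'+\zeta'=a'$, $u'-\zeta'=b$, and $u+\zeta'=m$. Since
$B(-b)=-B(b)$, equation \eqref{eq:reverse} states that the scheme with the input
$(-u',-\zeta',-\xi')$ returns $-u$. By \eqref{eq:out}, this input has the same
law as $(u,\zeta,\xi)$.

(c) Given $u$ and $\zeta$, the law of $u'$ is a nondegenerate Gaussian measure.
Hence, all transition probabilities are equivalent to the Lebesgue measure. By
Doob's theorem \cite{KS15}, a Markov chain with mutually equivalent transition
probabilities and an invariant probability measure converges to this measure in
total variation from every starting point. Integration with respect to the
initial law concludes the proof.
\end{proof}

\begin{remark}
The proof uses only that $Z_h$ is a Euclidean space, that $A$ is symmetric
positive definite, and that $B(w)$ is skew-symmetric and linear in $w$. Thus, for
$f=0$, Theorem~\ref{thm:balance} holds for \eqref{eq:op} with every spatial
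discretization of this type, e.g., with Taylor--Hood elements and the
skew-symmetrized convective term.
\end{remark}

\subsection{Consistency on a fixed grid}
The tensor
\[
R_h(x):=\sum_j\varphi_j(x)\otimes\varphi_j(x)
\]
does not depend on the orthonormal basis, and $\theta R_h=\E[z\otimes z]$ is the
Reynolds stress of a thermal field $z\sim\gamma_\theta$. Its discrete divergence
$s_h:=\sum_jB(\varphi_j)\varphi_j$ satisfies
\begin{equation}\label{eq:reynolds}
\E\,c(z,z,v)=\theta(s_h,v)=-\theta\int_\Omega R_h:\nabla v\,dx
\qquad\forall\, v\in Z_h .
\end{equation}

\begin{lemma}\label{lem:consistency}
Fix $Z_h$, $\nu$, $\theta$, and the law of $u_h^0$. As $\tau\to0$, the piecewise
constant interpolant of $(u_h^n)_n$ converges in law to the solution of
\begin{equation}\label{eq:limit}
du_h+\big(\nu Au_h+B(u_h)u_h-\theta s_h\big)\,dt
=P_hf\,dt+\sqrt{2\nu\theta}\,A^{1/2}d\beta .
\end{equation}
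\end{lemma}

\begin{proof}
Equation \eqref{eq:limit} is well posed, since its drift is locally Lipschitz and
$(B(u)u,u)=0$. Given $u_h^n=u$, put $M:=\nu A+B(u-\zeta^n)$ and
$X:=\eps A^{1/2}\xi^n+\tau P_hf(t_{n+1})-\tau M(u+\zeta^n)$. Then
\[
u_h^{n+1}-u=(I+\tau M)^{-1}X=X-\tau(I+\tau M)^{-1}MX .
\]
The last term is of order $\tau^{3/2}$ in every moment, locally uniformly in $u$,
and $\E[M(u+\zeta^n)]=\nu Au+B(u)u-\theta s_h$. Hence, the mean and the
covariance of the increment, divided by $\tau$, converge locally uniformly to the
coefficients of \eqref{eq:limit}, and its fourth moment is of order $\tau^2$.
These are the hypotheses of the diffusion approximation theorem
\cite[Chapter~7, Corollary~4.2]{EK86}, with time as an additional state variable.
\end{proof}

For a Fourier truncation on the torus, $R_h$ is constant and $s_h=0$, so that
\eqref{eq:limit} is the usual truncated form of \eqref{eq:llns}. On a general
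grid, $\theta s_h$ is a thermal drift in the sense of \cite[Eq.~(3)]{DGVD13}.
The field $\zeta^n$ generates this drift without $R_h$ being computed.
Section~\ref{sec:galerkin} shows that it cannot be omitted.

\section{Pressure-robust error estimate}\label{sec:error}

This section compares the scheme with a solution $U$ of the deterministic
Navier--Stokes equations. Let $T=N\tau$ with $\tau\le1$, let $\nu\le1$, and set
\[
\mathcal X:=W^{1,\infty}\big(0,T;Z\cap H^{k+1}(\Omega)^d\big)\cap
W^{2,\infty}\big(0,T;L^2(\Omega)^d\big).
\]

\begin{assumption}\label{ass:reg}
The function $U\in\mathcal X$ satisfies
$(\partial_tU,v)+c(U,U,v)+\nu(\nabla U,\nabla v)=(f,v)$ for all $v\in Z$ and
$t\in[0,T]$.
\end{assumption}

\subsection{Entropy production in one time step}
The error is measured by the scaled entropy $D(X|\gamma):=\theta H(X|\gamma)$. It
plays the role of the kinetic energy of the error, since
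$D(z+v|\gamma_\theta)=\|v\|^2/2$ for $z\sim\gamma_\theta$ and $v\in Z_h$. The
first lemma separates the thermal part of a random field from the rest.

\begin{lemma}\label{lem:split}
Let $b$ be a random element of $Z_h$ with $D(b|\gamma_{2\theta})\le D<\infty$.
Then $b=b_{\mathrm{th}}+b_{\mathrm{er}}$, where both parts are measurable
functions of $b$ and
\[
\E\|b_{\mathrm{er}}\|^2\le4D,\qquad
\E\|B(b_{\mathrm{th}})v\|_{-1}^2\lesssim\theta\ell_h\|\nabla v\|^2
\qquad\forall\, v\in Z_h .
\]
In particular,
$\E\|B(b)v\|_{-1}^2\lesssim(\theta\ell_h+D)\|\nabla v\|_{L^\infty}^2$.
\end{lemma}

\begin{proof}
By (H4), there is $b_0\sim\gamma_{2\theta}$ with $\E\|b-b_0\|^2\le4D$. Set
$b_{\mathrm{th}}:=\E[b_0|b]$. Jensen's inequality yields the bound for
$b_{\mathrm{er}}=\E[b-b_0|b]$. Together with Lemma~\ref{lem:green}, it also gives
\[
\E\|B(b_{\mathrm{th}})v\|_{-1}^2
\le\sum_j\lambda_j^{-1}\E\big(b_0,(\nabla v)^\top\varphi_j\big)^2
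\le2\theta\int_\Omega|\nabla v|^2\sum_j\lambda_j^{-1}|\varphi_j|^2\,dx
\lesssim\theta\ell_h\|\nabla v\|^2 .
\]
The last claim follows from
$\|B(b_{\mathrm{er}})v\|\le\|\nabla v\|_{L^\infty}\|b_{\mathrm{er}}\|$.
\end{proof}

The second lemma is a stability estimate for forces that depend on the advecting
velocity.

\begin{lemma}\label{lem:step}
Let $w$, $\zeta\sim\gamma_\theta$, and $\xi\sim\gamma_1$ be independent, with
$D:=D(w|\gamma_\theta)<\infty$. Let $V\in Z_h$ be deterministic, and let
$F_0,F_1\in Z_h$ be square integrable functions of $b:=w-\zeta$. Then the
solution $w'$ of
\[
w'-w+\tau\big(\nu A+B(V+b)\big)(w'+\zeta)=\tau(F_0+F_1)+\eps A^{1/2}\xi
\]
satisfies
\begin{equation}\label{eq:step}
D(w'|\gamma_\theta)^{1/2}\le
\Big(D+\frac\tau{4\nu}\E\|F_1\|_{-1}^2\Big)^{1/2}
+\tau\big(\E\|F_0\|^2\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Set $a:=w+\zeta$, $m:=w'+\zeta$, and
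\[
\hat a:=a+\tau F_0,\qquad\hat\xi:=\xi+\frac\tau\eps A^{-1/2}F_1 .
\]
Then $m$ solves \eqref{eq:mid} with the data $(\hat a,\hat\xi)$ and $S=B(V+b)$.
Let $(\hat a',\hat\xi')$ be the corresponding output. Since
$2m-a=\hat a'+\tau F_0$, it holds $w'=(\hat a'+\tau F_0+b)/2$. We follow the
entropy through these operations. Pairs are compared with
$\gamma_{2\theta}\otimes\gamma_{2\theta}$ and triples with
$\gamma_{2\theta}\otimes\gamma_{2\theta}\otimes\gamma_1$. These reference
measures are omitted from the notation.

Let $(X,b)$ be any pair with finite entropy, and put
$\sigma:=\tau(\E\|F_0\|^2)^{1/2}$. By (H4) for the conditional laws and by (H2),
one has $\E\|\E[X|b]\|^2\le4D(X,b)$. As $F_0$ is a function of $b$, it follows
that $\E(X,\tau F_0)\le2\sigma D(X,b)^{1/2}$, and \eqref{eq:shift} gives
\begin{equation}\label{eq:shifta}
D(X+\tau F_0,b)^{1/2}\le D(X,b)^{1/2}+\sigma/2 .
\end{equation}

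By (H1) and (H2), it holds $D(a,b)\le D$. Hence,
$D(\hat a,b)^{1/2}\le D^{1/2}+\sigma/2$. The variable $\xi$ is centered and
independent of $(\hat a,b)$, so that \eqref{eq:shift} yields
\[
D(\hat a,b,\hat\xi)=D(\hat a,b)+\frac{\theta\tau^2}{2\eps^2}\E\|F_1\|_{-1}^2
=D(\hat a,b)+\frac\tau{4\nu}\E\|F_1\|_{-1}^2 .
\]
By Lemma~\ref{lem:orth} and (H1), one has
$D(\hat a',b)\le D(\hat a,b,\hat\xi)$. Finally, (H1) and \eqref{eq:shifta} show
that
\[
D(w'|\gamma_\theta)^{1/2}\le D(\hat a'+\tau F_0,b)^{1/2}
\le\Big((D^{1/2}+\sigma/2)^2+\frac\tau{4\nu}\E\|F_1\|_{-1}^2\Big)^{1/2}
+\sigma/2 .
\]
The triangle inequality in $\mathbb R^2$ gives \eqref{eq:step}.
\end{proof}

\subsection{Analysis of the scheme}
Define
\[
U^n:=\Pi_hU(t_n),\qquad w^n:=u_h^n-U^n,\qquad b^n:=w^n-\zeta^n,\qquad
m^n:=w^{n+1}+\zeta^n,
\]
and $D_n:=D(w^n|\gamma_\theta)$. Then $D_0=0$ if the scheme starts in local
equilibrium, i.e., if $u_h^0-U^0\sim\gamma_\theta$. Inserting
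$u_h^n-\zeta^n=U^n+b^n$ and $u_h^{n+1}+\zeta^n=U^{n+1}+m^n$ into \eqref{eq:op}
leads to the error equation
\begin{equation}\label{eq:erroreq}
\begin{aligned}
w^{n+1}-w^n+\tau\big(\nu A+B(U^n+b^n)\big)m^n&=\tau F^n+\eps A^{1/2}\xi^n,\\
F^n&:=r_0^n+r_1^n-B(b^n)U^{n+1}.
\end{aligned}
\end{equation}
By Assumption~\ref{ass:reg}, the deterministic residuals $r_0^n,r_1^n\in Z_h$ are
given by
\begin{align*}
r_0^n&=P_h\Big[\big(\partial_tU+(U\cdot\nabla)U\big)(t_{n+1})
-\frac{U^{n+1}-U^n}\tau-(U^n\cdot\nabla)U^{n+1}\Big],\\
(r_1^n,v)&=\nu\big(\nabla(U(t_{n+1})-U^{n+1}),\nabla v\big)
\qquad\forall\, v\in Z_h .
\end{align*}

\begin{theorem}\label{thm:error}
Let Assumption~\ref{ass:reg} hold and let $D_0<\infty$. Set
\[
\mathcal E:=D_0+h^{2k}+\tau^2+\frac{\theta\ell_h}\nu .
\]
Then $D_n\le C\mathcal E$ for $0\le n\le N$. Moreover, $u_h^n$ can be coupled
with a field $z^n\sim\gamma_\theta$ such that
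\begin{equation}\label{eq:error}
\E\|u_h^n-U(t_n)-z^n\|^2\le C\mathcal E,
\end{equation}
and $\E(u_h^n-U(t_n),\phi)^2\le C\mathcal E\|\phi\|^2$ for all
$\phi\in L^2(\Omega)^d$. The constant $C$ depends only on $\Omega$, $k$, the
shape regularity, $T$, and $\|U\|_{\mathcal X}$.
\end{theorem}

\begin{proof}
In this proof, constants may depend on $T$ and $\|U\|_{\mathcal X}$. By
Lemma~\ref{lem:interp}, the fields $U^n$ are bounded in $W^{1,\infty}$. Let
$L:=\max_n\|\nabla U^n\|_{L^\infty}$. Taylor's formula and
Lemma~\ref{lem:interp}, applied to the difference quotient of $U$, give
$\|\partial_tU(t_{n+1})-(U^{n+1}-U^n)/\tau\|\lesssim h^k+\tau$. The convective
part of $r_0^n$ is the projection of
\[
\big((U(t_{n+1})-U^n)\cdot\nabla\big)U(t_{n+1})
+(U^n\cdot\nabla)\big(U(t_{n+1})-U^{n+1}\big).
\]
Therefore,
\begin{equation}\label{eq:res}
\rho:=\max_n\|r_0^n\|\lesssim h^k+\tau,\qquad\|r_1^n\|_{-1}\lesssim\nu h^k .
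\end{equation}

Assume that $D_n<\infty$. By (H1) and (H2), it holds
$D(b^n|\gamma_{2\theta})\le D_n$. Split $b^n$ according to
Lemma~\ref{lem:split} and write $F^n=F_0+F_1$ with
\[
F_0:=r_0^n-B(b^n_{\mathrm{er}})U^{n+1},\qquad
F_1:=r_1^n-B(b^n_{\mathrm{th}})U^{n+1}.
\]
Both are functions of $b^n$, and
\[
\big(\E\|F_0\|^2\big)^{1/2}\le\rho+2LD_n^{1/2},\qquad
\frac1{4\nu}\E\|F_1\|_{-1}^2\le q:=C\Big(\nu h^{2k}+\frac{\theta\ell_h}\nu\Big).
\]
Lemma~\ref{lem:step}, applied to \eqref{eq:erroreq}, yields
\[
D_{n+1}^{1/2}\le(D_n+\tau q)^{1/2}+\tau\rho+2\tau LD_n^{1/2}.
\]
Since $((x+y)^2+\tau q)^{1/2}\le(x^2+\tau q)^{1/2}+y$ for $x,y\ge0$, induction
gives
\[
D_n^{1/2}\le(1+2\tau L)^n\big((D_0+t_nq)^{1/2}+t_n\rho\big)
\le e^{2LT}\big((D_0+Tq)^{1/2}+T\rho\big).
\]
This proves $D_n\le C\mathcal E$. By (H4), there is $z^n\sim\gamma_\theta$ with
$\E\|w^n-z^n\|^2\le2D_n$, and \eqref{eq:error} follows from
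Lemma~\ref{lem:interp}. The last claim is a consequence of \eqref{eq:error},
$\E(z^n,\phi)^2\le\theta\|\phi\|^2$, and $\theta\le\mathcal E$.
\end{proof}

\begin{remark}
The bound does not involve the pressure, and the Gronwall factor $e^{2LT}$ does
not contain $\nu^{-1}$. In this sense, it is pressure-robust \cite{JLMNR17} and
convection-robust \cite{SLLL18}. The inverse viscosity appears explicitly only in
the thermal term. No relation between $\tau$ and $h$ is required.

For Fourier truncations at equilibrium, the limit is known to have a modified
viscosity if $\theta\ell_h$ stays of order one \cite{JP24,KRYZ25}. So the
condition $\theta\ell_h\to0$ is the natural one. Its necessity for the present
scheme is not proved here.
\end{remark}

\section{Fluctuations around a flow}\label{sec:fluct}

Away from equilibrium, the fluctuations of size $\sqrt\theta$ are the quantity of
physical interest. They are smaller than the error in \eqref{eq:error}. This
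section shows that the scheme nevertheless computes them correctly.

Let $Y_0$ be a white noise on $L^2(\Omega)^d$, independent of $W$ and
$(\zeta^n)_n$, and let
\begin{equation}\label{eq:init}
u_h^0=\Pi_hU(0)+\sqrt\theta\sum_j(Y_0,\varphi_j)\varphi_j ,
\end{equation}
so that $D_0=0$. Linearizing \eqref{eq:llns} with $u=U+\sqrt\theta\,Y$ gives
\begin{equation}\label{eq:lin}
dY+\big((U\cdot\nabla)Y+(Y\cdot\nabla)U-\nu\Delta Y+\nabla\pi\big)\,dt
=-\sqrt{2\nu}\,\dv dW,\qquad\dv Y=0,
\end{equation}
with no-slip conditions and the solenoidal part of $Y_0$ as initial value. For a
test field $\Phi\in\mathcal X$, set
\[
g:=-\partial_t\Phi-\nu\Delta\Phi-(U\cdot\nabla)\Phi+(\nabla U)^\top\Phi .
\]
The weak form of \eqref{eq:lin} states that the observable
$(Y(T),\Phi(T))+\int_0^T(Y,g)\,dt$ equals the Gaussian random variable
\[
\mathcal Y(\Phi):=(Y_0,\Phi(0))+\sqrt{2\nu}\int_0^T(dW,\nabla\Phi).
\]
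Only this explicit expression is used below. The discrete observable is
\[
\mathcal O_h(\Phi):=\big(u_h^N-U(T),\Phi(T)\big)
+\tau\sum_{n=0}^{N-1}\big(u_h^{n+1}-U(t_{n+1}),g(t_n)\big).
\]
If $\Phi$ solves the homogeneous adjoint problem, then $g$ is a gradient and only
the first term remains.

In this section, sums run over $0\le n<N$, constants may also depend on $T$,
$\nu$, $\|U\|_{\mathcal X}$, and $\|\Phi\|_{\mathcal X}$, and
\[
\eta:=h^k+\tau,\qquad\delta^2:=\eta^2+\theta\ell_h\ge\theta .
\]
Theorem~\ref{thm:error} gives $D_n\lesssim\delta^2$. By Lemma~\ref{lem:split} and
(H4), it follows for deterministic $v\in Z_h$ and $\phi\in L^2(\Omega)^d$ that
\begin{equation}\label{eq:apriori}
\E\|B(b^n)v\|_{-1}^2\lesssim\delta^2\|\nabla v\|_{L^\infty}^2,\qquad
\E|(X,\phi)|\lesssim\delta\|\phi\|\quad\text{for }X\in\{w^n,b^n,m^n\}.
\end{equation}
The nonlinear term is small only after summation in time. This is expressed by
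the next lemma.

\begin{lemma}\label{lem:mart}
Let Assumption~\ref{ass:reg} and \eqref{eq:init} hold, and let $G^n\in Z_h$ be
square integrable functions of $b^n$. Then
\[
\E\Big|\tau\sum_n(G^n,m^n)\Big|
\lesssim\delta\Big(\tau\sum_n\E\|G^n\|_{-1}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
With $\hat\xi^n:=\xi^n+(\tau/\eps)A^{-1/2}F^n$, the error equation
\eqref{eq:erroreq} becomes
\begin{equation}\label{eq:unforced}
w^{n+1}-w^n+\tau\big(\nu A+B(U^n+b^n)\big)m^n=\eps A^{1/2}\hat\xi^n .
\end{equation}
Through this recursion, all $w^n$, $b^n$, and $m^n$ are functions of
$(w^0,\zeta^0,\hat\xi^0,\dots,\zeta^{N-1},\hat\xi^{N-1})$. Let $\mathsf P$ be the
law of this vector, and let
$\mathsf Q:=\gamma_\theta\otimes(\gamma_\theta\otimes\gamma_1)^{\otimes N}$.
Under $\mathsf P$ and given the preceding entries, $\zeta^n$ has the law
$\gamma_\theta$, and $\hat\xi^n$ has the law $\gamma_1$ shifted by
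$(\tau/\eps)A^{-1/2}F^n$. Hence, (H2), \eqref{eq:res}, and \eqref{eq:apriori}
give
\begin{equation}\label{eq:path}
\theta H(\mathsf P|\mathsf Q)=\frac\tau{4\nu}\sum_n\E\|F^n\|_{-1}^2
\lesssim\delta^2 .
\end{equation}

Let $\check\xi^n:=(\eps/\theta)A^{1/2}m^n-\hat\xi^n$ be the outgoing noise from
Lemma~\ref{lem:orth}, and let $\kappa^n:=(\tau\theta/\eps)A^{-1/2}G^n$. Then
\[
\tau\sum_n(G^n,m^n)=\hat M+\check M,\qquad
\hat M:=\sum_n(\kappa^n,\hat\xi^n),\qquad
\check M:=\sum_n(\kappa^n,\check\xi^n),
\]
and $V:=\sum_n\|\kappa^n\|^2=\frac{\theta\tau}{2\nu}\sum_n\|G^n\|_{-1}^2$. We
claim that
\begin{equation}\label{eq:expmart}
\int\exp\big(sM-\tfrac12s^2V\big)\,d\mathsf Q=1
\qquad\text{for }M\in\{\hat M,\check M\},\ s\in\mathbb R .
\end{equation}
Under $\mathsf Q$, the variable $\hat\xi^n\sim\gamma_1$ is independent of $b^n$
and $(b^j,\hat\xi^j)_{j<n}$ jointly. Integrating out
$\hat\xi^{N-1},\dots,\hat\xi^0$ in this order proves the claim for $\hat M$.

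Next, the proof of Theorem~\ref{thm:balance}(a) applies to \eqref{eq:unforced}
with $S=B(U^n+b^n)$. It shows inductively that, under $\mathsf Q$, one has
$w^n\sim\gamma_\theta$, and that $\check\xi^n\sim\gamma_1$ is independent of
$(b^n,w^{n+1})$. The triple $(\check\xi^n,b^n,w^{n+1})$ is independent of the
later inputs $(\zeta^j,\hat\xi^j)_{j>n}$, and $(b^j,\check\xi^j)_{j>n}$ is a
function of $w^{n+1}$ and these inputs. Thus, $\check\xi^n$ is independent of
$b^n$ and $(b^j,\check\xi^j)_{j>n}$ jointly. Integrating out
$\check\xi^0,\dots,\check\xi^{N-1}$ in this order proves the claim for
$\check M$.

From \eqref{eq:expmart}, $e^{|x|}\le e^x+e^{-x}$, and (H3), one obtains
\[
s\,\E|M|-\tfrac12s^2\,\E V\le H(\mathsf P|\mathsf Q)+\log2\qquad\forall\, s>0 .
\]
Optimizing in $s$ gives $(\E|M|)^2\le2(H(\mathsf P|\mathsf Q)+\log2)\,\E V$. The
assertion follows from \eqref{eq:path} and $\theta\le\delta^2$.
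\end{proof}

\begin{theorem}\label{thm:fluct}
Let Assumption~\ref{ass:reg} and \eqref{eq:init} hold. For every
$\Phi\in\mathcal X$,
\[
\E\big|\mathcal O_h(\Phi)-\sqrt\theta\,\mathcal Y(\Phi)\big|
\le C\big(h^k+\tau+\theta\ell_h\big),
\]
where $C$ is independent of $h$, $\tau$, and $\theta$. In particular,
$\theta^{-1/2}\mathcal O_h(\Phi)\to\mathcal Y(\Phi)$ in mean if
$(h^k+\tau)/\sqrt\theta\to0$ and $\theta\ell_h^2\to0$.
\end{theorem}

\begin{proof}
Write $X\approx X'$ if $\E|X-X'|\lesssim\eta+\delta^2$. Since $\eta\le2$, it
suffices to show that
$\mathcal O_h(\Phi)\approx\sqrt\theta\,\mathcal Y(\Phi)$. Let
$\Phi^n:=\Pi_h\Phi(t_n)$, and define $G^n\in Z_h$ by
\[
(G^n,v):=c(b^n,\Phi^n,v)-\nu\big(\nabla(\Phi^n-\Phi(t_n)),\nabla v\big)
\qquad\forall\, v\in Z_h .
\]
Test \eqref{eq:erroreq} with $\Phi^n$, sum by parts in time, and use the
skew-symmetry of $c$. This gives
\begin{multline}\label{eq:tested}
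(w^N,\Phi^N)-\sum_n(w^{n+1},\Phi^{n+1}-\Phi^n)
-\tau\sum_n\big(m^n,\nu\Delta\Phi(t_n)+(U^n\cdot\nabla)\Phi^n\big)\\
+\tau\sum_n\big(b^n,(\nabla U^{n+1})^\top\Phi^n\big)
=(w^0,\Phi^0)+\sqrt{2\nu\theta}\sum_n\big(W(t_{n+1})-W(t_n),\nabla\Phi^n\big)\\
+\tau\sum_n(r_0^n+r_1^n,\Phi^n)+\tau\sum_n(G^n,m^n).
\end{multline}

Consider the right-hand side. By It\^o's isometry and Lemma~\ref{lem:interp}, its
first two terms differ from $\sqrt\theta\,\mathcal Y(\Phi)$ by a centered
Gaussian variable with standard deviation
$\lesssim\sqrt\theta\,\eta\le\delta^2$. The third term is of order $\eta$ by
\eqref{eq:res}. By \eqref{eq:apriori} and Lemma~\ref{lem:interp}, it holds
$\E\|G^n\|_{-1}^2\lesssim\delta^2$. Hence, Lemma~\ref{lem:mart} bounds the last
term by $C\delta^2$ in mean. Altogether, the right-hand side is
$\approx\sqrt\theta\,\mathcal Y(\Phi)$.

For the left-hand side, set
\[
\psi_n:=\big(\nu\Delta\Phi+(U\cdot\nabla)\Phi\big)(t_n),\qquad
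\chi_n:=\big((\nabla U)^\top\Phi\big)(t_n),
\]
so that $g(t_n)=-\partial_t\Phi(t_n)-\psi_n+\chi_n$. By Lemma~\ref{lem:interp},
the deterministic fields $\Phi^N$, $(\Phi^{n+1}-\Phi^n)/\tau$,
$\nu\Delta\Phi(t_n)+(U^n\cdot\nabla)\Phi^n$, and $(\nabla U^{n+1})^\top\Phi^n$
differ in $L^2$ by at most $C\eta$ from $\Phi(T)$, $\partial_t\Phi(t_n)$,
$\psi_n$, and $\chi_n$, respectively. By \eqref{eq:apriori}, replacing them
causes an error of order $\delta\eta\le\delta^2$. Inserting the definitions of
$m^n$ and $b^n$, one finds that the left-hand side of \eqref{eq:tested} is
\[
\approx(w^N,\Phi(T))+\tau\sum_n(w^{n+1},g(t_n))
-\tau\sum_n(\zeta^n,\psi_n+\chi_n)+\tau\sum_n(w^n-w^{n+1},\chi_n).
\]
The first two terms differ from $\mathcal O_h(\Phi)$ by at most $Ch^k$. The third
one is a centered Gaussian variable with standard deviation
$\lesssim\sqrt{\theta\tau}\le\theta+\tau$. For the last one, summation by parts,
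$\|\chi_n-\chi_{n-1}\|\lesssim\tau$, and \eqref{eq:apriori} give the bound
$C\tau\delta\le C\delta^2$. Thus, the left-hand side is
$\approx\mathcal O_h(\Phi)$, and the theorem is proved.
\end{proof}

\section{The standard Galerkin scheme}\label{sec:galerkin}

This section considers the Galerkin discretization of \eqref{eq:weak} with $f=0$
and exact integration in time,
\begin{equation}\label{eq:galerkin}
du_h+\big(\nu Au_h+B(u_h)u_h\big)\,dt=\sqrt{2\nu\theta}\,A^{1/2}d\beta .
\end{equation}
It is conforming and divergence-free, its convective term conserves energy, and
its linear part satisfies the balance. Nevertheless, the stress $\theta R_h$ in
\eqref{eq:reynolds} acts on the fluid. The next lemma shows that the pressure
cannot absorb it in general.

\begin{lemma}\label{lem:mesh}
Let $\Omega=(0,3)^d$. There are a divergence-free
$\phi\in C_c^\infty(\Omega)^d$, a shape-regular and quasi-uniform family of
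triangulations with $h\to0$, and a constant $c_0>0$ such that
\[
\int_\Omega R_h:\nabla\Pi_h\phi\,dx\ge c_0h^{-d},\qquad
\|\tr R_h\|_{L^\infty}\le c_0^{-1}h^{-d}.
\]
\end{lemma}

\begin{proof}
Let $\omega:=(1,2)^d$. The field $x\mapsto x-d\,x_de_d$ is divergence-free.
Cutting off a stream function or a vector potential gives $\phi$ with
$\nabla\phi=I-d\,e_d\otimes e_d$ on $\omega$.

For integers $n,s\ge1$, consider the following tensor product grid. In every
direction, $(0,1)$ and $(2,3)$ are divided into $n$ equal parts. The interval
$(1,2)$ is divided into $ns$ equal parts in the directions $1,\dots,d-1$, and
into $ns^3$ equal parts in the direction $d$. Each box is split into its $d!$
Kuhn simplices. There are $J:=n^ds^{d+2}$ boxes in $\omega$ and at most $CJ/s$
boxes outside. In the next three steps, $C$ and $c$ do not depend on $n$ and $s$.

\emph{Step 1.} For $K\in\mathcal T^{\mathrm A}$, expand $\varphi_j|_K$ in an
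orthonormal basis of $P_k(K)^d$. Bessel's inequality gives
$\int_K\tr R_h\,dx=\sum_j\|\varphi_j\|_{L^2(K)}^2\le\dim P_k(K)^d$. Since
$\tr R_h$ is a nonnegative polynomial of degree at most $2k$ on $K$, it follows
that
\[
\tr R_h\le C|K|^{-1}\ \text{ on }K,\qquad
\int_{\Omega\setminus\omega}\tr R_h\,dx\le CJ/s,\qquad\dim Z_h\le CJ .
\]

\emph{Step 2.} By Lemma~\ref{lem:interp}, there is $n_0$ such that the discrete
divergence-free space on the unit cube, with the uniform Kuhn triangulation of
$n_0^d$ boxes, contains a nonzero field. The Piola transformation maps it to any
block of $n_0^d$ boxes in $\omega$, and the extension by zero belongs to $Z_h$.
Counting disjoint blocks shows, for $n\ge n_0$,
\[
\int_\Omega\tr R_h\,dx=\dim Z_h\ge cJ .
\]

\emph{Step 3.} Divide $\omega$ into $ns^2$ slabs orthogonal to $e_d$, each of
thickness $1/(ns^2)$. Let $\widetilde Z_h$ consist of those $v\in Z_h$ whose
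component $v_d$ vanishes on the bottom of each slab. The bottoms consist of $J/s$
faces of boxes. Hence, $\widetilde Z_h$ has codimension at most $CJ/s$. For
$v\in\widetilde Z_h$, Friedrichs' inequality in the direction $d$, the constraint
$\dv v=0$, and inverse inequalities in the other directions, obtained by scaling
each box to the unit cube, yield
\[
\|v_d\|_{L^2(\omega)}\le\frac1{ns^2}\|\partial_dv_d\|_{L^2(\omega)}
\le\frac1{ns^2}\sum_{i<d}\|\partial_iv_i\|_{L^2(\omega)}\le\frac Cs\|v\| .
\]
Compute $R_h$ with an orthonormal basis of $Z_h$ that contains a basis of
$\widetilde Z_h$. This gives
\[
\int_\omega(R_h)_{dd}\,dx\le CJ/s+Cs^{-2}\dim Z_h\le CJ/s .
\]

Since $R_h$ is positive semidefinite, the three steps imply
\[
\int_\Omega R_h:\nabla\phi\,dx
\ge\int_\omega\big(\tr R_h-d\,(R_h)_{dd}\big)\,dx
-C\int_{\Omega\setminus\omega}\tr R_h\,dx\ge(c-C/s)J .
\]
Now fix $s$ with $C/s\le c/2$. The grids for $n\to\infty$ form a shape-regular
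and quasi-uniform family, $J$ is comparable to $h^{-d}$, and $h^d\tr R_h$ is
bounded by Step~1. Finally, $\|\nabla(\phi-\Pi_h\phi)\|\to0$ by
Lemma~\ref{lem:interp}. So both estimates hold after discarding finitely many
grids.
\end{proof}

\begin{theorem}\label{thm:galerkin}
Let $\phi$ and the grids be as in Lemma~\ref{lem:mesh}, and fix $\nu,T>0$.
\begin{enumerate}[label=(\alph*),leftmargin=9mm]
\item For every $\theta>0$, the measure $\gamma_\theta$ is not invariant for
\eqref{eq:galerkin}.
\item There are $c_1,\vartheta_0>0$ with the following property. If
$\theta=\vartheta h^d$ with a fixed $\vartheta\in(0,\vartheta_0]$, then the
solution of \eqref{eq:galerkin} with $u_h(0)\sim\gamma_\theta$ satisfies
\[
\liminf_{h\to0}\ \mathbb P\Big[(u_h(T),\phi)-\nu\int_0^T(u_h,\Delta\phi)\,dt
\ge c_1\vartheta\Big]\ge\frac34 .
\]
In particular, $u_h$ does not converge to the exact flow $U=0$, not even when
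tested with smooth functions.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v:=\Pi_h\phi$. If $\gamma_\theta$ were invariant, taking expectations in
\eqref{eq:galerkin} would give $\E\,c(z,z,v)=0$ for $z\sim\gamma_\theta$. This
contradicts \eqref{eq:reynolds} and Lemma~\ref{lem:mesh}, which proves (a).

For (b), let $\vartheta\le1$. Constants may depend on $\nu$, $T$, $\phi$, and the
family of grids, but not on $h$ and $\vartheta$. Let $z$ solve
$dz+\nu Az\,dt=\sqrt{2\nu\theta}A^{1/2}d\beta$ with $z(0)=u_h(0)$. Then
$z(t)\sim\gamma_\theta$ for all $t$, and $y:=u_h-z$ satisfies
\begin{equation}\label{eq:y}
\partial_ty+\nu Ay+B(u_h)u_h=0,\qquad y(0)=0 .
\end{equation}
The vector $z(t,x)$ is Gaussian with
$\E|z(t,x)|^2=\theta\tr R_h(x)\le C\vartheta$. By Markov's inequality, there is
an event $\mathcal A_h$ of probability at least $3/4$ on which
$\int_0^T\|z\|_{L^4}^8\,dt\le C\vartheta^4$. Test \eqref{eq:y} with $y$ and use
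$-c(u_h,u_h,y)=c(y+z,y,z)$. With
$\|y\|_{L^4}\le C\|y\|^{1/4}\|\nabla y\|^{3/4}$ and Young's inequality, one finds
\[
\frac d{dt}\|y\|^2+\nu\|\nabla y\|^2\le C\|z\|_{L^4}^8\|y\|^2+C\|z\|_{L^4}^4 .
\]
On $\mathcal A_h$, Gronwall's lemma gives
$\sup_{t\le T}\|y\|^2+\int_0^T\|\nabla y\|^2\,dt\le C\vartheta^2$.

Next, test \eqref{eq:y} with $v$. It holds
$|c(u_h,v,u_h)-c(z,v,z)|\le C\|y\|(\|y\|+\|z\|)$ and
$\|v-\phi\|_{H^1}\le Ch$. Hence, on $\mathcal A_h$,
\[
(y(T),\phi)-\nu\int_0^T(y,\Delta\phi)\,dt
\ge\int_0^Tc(z,v,z)\,dt-C\vartheta^{3/2}-Ch .
\]
By \eqref{eq:reynolds} and Lemma~\ref{lem:mesh}, the integral on the right has a
mean of at least $c_0T\vartheta$. The quadratic form $z\mapsto c(z,v,z)$ has norm
at most $\|\nabla v\|_{L^\infty}$. So the variance of the integral is at most
$2T^2\theta^2\|\nabla v\|_{L^\infty}^2\dim Z_h\le Ch^d$. Finally,
$(z(T),\phi)-\nu\int_0^T(z,\Delta\phi)\,dt$ has a second moment of at most
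$C\theta$, which tends to zero. The claim follows with $c_1:=c_0T/2$ and with
$\vartheta_0\le1$ such that $C\vartheta_0^{1/2}\le c_0T/4$.
\end{proof}

\begin{remark}
For the same grids and data, the scheme \eqref{eq:scheme} stays exactly in
equilibrium. Moreover, the scaling $\theta=\vartheta h^d$ is covered by
Theorem~\ref{thm:error}, and also by the convergence statement of
Theorem~\ref{thm:fluct} if $\tau h^{-d/2}\to0$. It describes the situation in
which the thermal velocity of a mesh cell is comparable to the reference velocity
of the flow.
\end{remark}

\section{Conclusions and Outlook}\label{sec:conclusions}

One auxiliary Gaussian field per time step turns the linearly implicit Euler
method into a scheme with exact fluctuation--dissipation balance for the
nonlinear incompressible equations, on general grids and for all time steps. The
same structure gives error estimates, both for the flow and for its fluctuations,
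in a range of temperatures in which the standard Galerkin method can fail to
converge.

The balance holds without any regularity assumption. The error estimates require
a smooth deterministic flow and a finite time interval. Convergence to weak
solutions, estimates for stationary states away from equilibrium, and the
critical regime in which $\theta\ell_h$ is of order one are not treated here.
Further topics for future work are numerical studies, schemes of second order in
time with exact balance, and compressible fluids, whose Gibbs distribution is not
Gaussian.

\end{document}
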